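\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\hE}{\widehat E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Parabolic Whittaker functions without specialization}
\author{Claude}
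\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a Mellin-Barnes formula for the $\Gr_{m,N}$-Whittaker function
as a function of all its $N$ variables. Oblezin's one-variable integral
is its boundary value. The formula holds for every partial flag variety
whose interior blocks have size at most two, and these are exactly the
varieties to which the construction of the parabolic Toda lattice
extends. For generic spectrum, the integral spans the space of
eigenfunctions of moderate growth.
\end{abstract}

\section*{Introduction}

Gerasimov, Lebedev and Oblezin \cite{GLO} attached to the Grassmannian
$\Gr_{m,N}$ a quantum integrable system in $N$ variables, the parabolic
Toda lattice, together with an eigenfunction
$\Psi^{(m,N)}_\la(x_1,\ldots,x_N)$ defined as a matrix element. They
expected the construction to extend to all partial flag varieties.
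Oblezin found an $m$-fold Mellin-Barnes integral \cite{O1} and a
Givental-type integral \cite{O2} for the specialization
$\Psi^{(m,N)}_\la(x,0,\ldots,0)$.

The specialized function belongs to quantum cohomology, where much has
been proved since. Galkin, Golyshev and Iritani \cite{GGI} established
the Gamma conjectures for Grassmannians. Tarasov and Varchenko \cite{TV}
solved the equivariant quantum differential equations of partial flag
varieties by hypergeometric integrals. Chow \cite{C} identified the
Gamma-class solution for any $G/P$ with an integral over the positive
part of Rietsch's mirror \cite{R}. These results do not involve the
variables $x_2,\ldots,x_{N-1}$, on which the Toda Hamiltonians also act.
To our knowledge, a Mellin-Barnes formula for the eigenfunction in all
variables has been available only for complete flags, where it is due to
Kharchev and Lebedev \cite{KL}; see also \cite{GKL}.

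Here we give such a formula for every Grassmannian (Theorem 1.1) and
recover the integral of \cite{O1} from it (Theorem 1.3). We also
determine how far the construction of \cite{GLO} goes. In the sense of
Definition 1.1, a lattice with $N$ variables exists exactly when all
blocks of the flag other than the first and the last have size at most
two (Proposition 1.1). Theorem 1.1 covers all these cases and all complex
$\la$. For generic $\la$ we compute the expansion in Harish-Chandra
series and prove multiplicity one (Theorem 1.2). We do not prove
multiplicity one at the remaining values of $\la$; there our function is
fixed by continuity.

Several of the methods are adapted from earlier work. The recursion over
rows of a Gelfand-Zetlin pattern is that of \cite{KL,GKL}; see \cite{ADV}
for an analogue for open spin chains. Inside an end block our operators
are those of the discrete self-trapping chain \cite{KSS}. Pairing
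Whittaker vectors over totally positive matrices comes from
\cite{GKLO,O2,KK}, and the exponent of our right Whittaker vector is
modelled on \cite{BK,R}. Reduction to rank one is the classical way to
compute $c$-functions, cf.\ \cite{Ha}. Theorem 1.3 uses a formula of
Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{COSZ}.

Section 1 contains the definitions and the statements. In Section 2 we
construct the Whittaker vectors and estimate their matrix element.
Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in
Section 4.

\section{The $\Fl_\bn$-Whittaker function and its integral representation}

Let $\bn=(n_1,\ldots,n_r)$, $r\ge2$, be a composition of $N$, and let
$\Fl_\bn$ be the corresponding partial flag variety. Put
$d_a=n_1+\ldots+n_a$, $f_a=d_{a-1}+1$ and $d=d_{r-1}$. The interval
$[f_a,d_a]$ is the $a$-th \emph{block}. Let $\fb_+\subset\gl_N(\R)$ be
the upper-triangular subalgebra, and let $\fu\subset\fb_+$ be spanned by
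the $E_{ij}$ with $i<j$ in different blocks. We write
\[
 [k]=\{1,\ldots,k\},\qquad \rho_k=\tfrac{N+1}{2}-k,\qquad
 \mu=\la-\rho\quad(\la\in\C^N).
\]
We set $\hbar=1$. Any $\hbar>0$ is recovered by replacing $\la$ with
$\la/\hbar$ and acting on the Whittaker vectors by diagonal matrices.

In the determinantal presentation of $qH^*(\Fl_\bn)$ \cite{AS,K}, the
quantum parameter of degree $n_a+n_{a+1}$ occupies the \emph{corner}
$(f_a,d_{a+1})$ of a matrix with ones below the diagonal. In \cite{GLO}
this entry arises from a character of a subalgebra of $\fb_+$. We
formalize that construction as follows.

\begin{de}
A Toda decomposition of type $\bn$ consists of a subalgebra
$\fs\subset\fb_+$ containing $\fu$, an $N$-dimensional complement $\fh$
containing the identity matrix, and a character $\varphi$ of $\fs$. Among
the matrix units of $\fu$, the character is required to be nonzero
exactly on the corners $E_{f_a,d_{a+1}}$, $1\le a<r$.
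\end{de}

\begin{prop}
A Toda decomposition of type $\bn$ exists if and only if $n_a\le2$ for
$1<a<r$. In that case $\fs+\R\cdot\mathrm{Id}$ is uniquely determined.
\end{prop}

\begin{proof}
The block diagonal part of any $X\in\fs$ lies in $\fs$, so $\varphi$
vanishes on its commutator with $\fu$. This says that for $1\le a<r$
\begin{equation}\label{stab}
 X_{f_a,j}=0\ \ (f_a<j\le d_a),\qquad
 X_{i,d_{a+1}}=0\ \ (d_a<i<d_{a+1}),\qquad
 X_{f_a,f_a}=X_{d_{a+1},d_{a+1}} .
\end{equation}
These are $N-1+\sum_{1<a<r}\max(n_a-2,0)$ independent conditions. They
hold on $\fs+\R\cdot\mathrm{Id}$, which has codimension $N-1$. This gives
necessity and uniqueness.

Conversely, if $n_a\le 2$ for $1<a<r$, then \eqref{stab} and $X_{NN}=0$
define a subalgebra $\fs$ of codimension $N$ that does not contain the
identity, and
\[
 \varphi(X)=\sum_{a<r}(-1)^{n_a}X_{f_a,d_{a+1}}
\]
is a character of it.
\end{proof}

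From now on $n_a\le2$ for $1<a<r$, and $\fs,\varphi$ are as at the end of
this proof. We split $[N-1]$ into four sets $J_0,\ldots,J_3$ and attach
to each $k$ the data in the following table, where $\ga\in\C^k$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
 & (k^-,k^+) & X_k & g_k(\ga)\\ \hline
 J_0:\ k=d_a,\ a<r & (f_a,d_{a+1}) & & 1\\
 J_1:\ k<d_1 & (1,k+1) & E_{k+1,k+1} &
   \prod_{i}\Gamma(1+\ga_i-\rho_k)^{-1}\\
 J_2:\ k=f_a<d_a,\ 1<a<r & (k,k+1) & \sum_{i<k}E_{ii}+E_{k+1,k+1} &
   \Gamma\bigl(1+\sum_{i}(\ga_i-\rho_i)\bigr)^{-1}\\
 J_3:\ k>d & (k,N) & -E_{kk} & \prod_{i}\Gamma(\rho_k-\ga_i)
\end{array}
\]
Put $J=J_1\cup J_2\cup J_3$ and
$g_N(\la)=\prod_{k\in J_3}\prod_{j=1}^N\Gamma(\rho_k-\la_j)^{-1}$. We
write $\langle X_k,\nu\rangle=\sum_i(X_k)_{ii}\nu_i$.

Let $\fh$ be the commutative algebra spanned by the identity matrices of
the blocks and the $E_{k^-,k^+}$, $k\in J$. Then $\fs$ is spanned by the
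$X_k$ and by the $E_{ij}\notin\fh$ with $i<j$. For $r=2$ this is the
decomposition used in \cite{GLO,O1}. The corresponding connected groups
satisfy $B_+=HS$, with unique factorization.

\begin{de}
Whittaker vectors of a principal series module with infinitesimal
character $\la$ are solutions of
\begin{equation}\label{vectors}
 \langle\psi_L|E_{k+1,k}=\langle\psi_L|\quad(1\le k<N),\qquad
 X|\psi_R\rangle=\varphi(X)|\psi_R\rangle\quad(X\in\fs).
\end{equation}
The $\Fl_\bn$-Whittaker function is $\langle\psi_L|h|\psi_R\rangle$,
$h\in H$.
\end{de}

\paragraph{Coordinates.}
For $b\in B_+$ and $i$ in block $a$, put
$z_i=(-1)^{i-f_a}(b^{-1})_{f_a,i}$ if $a<r$, and $y_i=b_{i,d_a}$ if
$a>1$. Define
\[
 q_k=\begin{cases} z_ky_{k+1},&k\in J_0,\\ z_k/z_{k+1},&k\in J_1,\\
 y_{k+1}/y_k,&k\in J_2\cup J_3,\end{cases}
 \qquad\qquad t_N=b_{NN},\qquad t_k=t_{k+1}/q_k .
\]
For $k\in J_2$ we also have $q_k=z_k/z_{k+1}$. By \eqref{stab} the $t_k$
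are right $S$-invariant. Left multiplication by
$\mathrm{diag}(c_1,\ldots,c_N)$ multiplies $t_k$ by $c_k$. Let
$H_+\subset H$ be the set where all $z_i,y_i$ are positive. It is a
convex cone in exponential coordinates, and $t$ identifies it with
$\R_{>0}^N$.

In the coordinates $x_1,\ldots,x_N$ of \cite{GLO,O1} for $\Gr_{m,N}$,
\begin{equation}\label{tx}
\begin{gathered}
 t_1=e^{-x_1},\qquad t_k=(-1)^{k-1}e^{-x_1}/x_k\quad(1<k\le m),\\
 t_k=-x_ke^{-x_N}\quad(m<k<N),\qquad t_N=e^{-x_N},
\end{gathered}
\end{equation}
and $\Psi^{(m,N)}_\la$ is the matrix element multiplied by
$e^{-x_1m(N-m)/2}$. The points $(x,0,\ldots,0)$ lie in the closure
$\overline H_+$ of $H_+$ in $H$.

\paragraph{Hamiltonians.}
Put $D_k=t_k\partial_{t_k}$ and $T_k=D_k+\rho_k$. A function $F$ on $H_+$
extends to the $(S,\varphi)$-equivariant function
$F(t(b))\exp\varphi(b_0^{-1}b-\mathrm{Id})$, where $b_0$ is the block
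diagonal part of $b$. Let $\hE_{ij}$, $i\le j$, be differentiation along
$e^{\epsilon E_{ij}}b$. For $i<j$ in one block, this flow adds
$(-1)^{j-i+1}\epsilon z_i$ to $z_j$ and $\epsilon y_j$ to $y_i$. Since
$q_k\partial_{q_k}=-(D_1+\ldots+D_k)$ at fixed $t_N$, we get
$\hE_{ii}=D_i$ and, for $i<j$,
\begin{equation}\label{Eij}
 \hE_{ij}=\frac{t_j}{t_i}\cdot\begin{cases}
 (-1)^{j-i}D_j,& j\le d_1,\\
 -\langle X_i,D\rangle,& i\in J_2,\ j=i+1,\\
 D_i,& i>d,\\
 -(-1)^{d_a-i},& i\text{ in block }a,\ j\text{ in block }a+1,\\
 0,&\text{otherwise.}\end{cases}
\end{equation}

The column determinant of $\bigl((u-\rho_j)\delta_{ij}-E_{ij}\bigr)$ is
the Capelli element. It is central and acts by $\prod_j(u-\la_j)$. Apply
it to $\langle\psi_L|$, column by column. After $c$ columns only factors
$E_{ij}$ with $i\le j\le c$ remain, and these commute with $E_{l,c+1}$
for $l>c+1$. Hence each $E_{ij}$ with $i>j$ can be replaced by
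$\delta_{i,j+1}$. Expanding the resulting determinant gives the
\emph{parabolic Toda system}
\begin{equation}\label{toda}
 A_N(u)F=\prod_{j=1}^N(u-\la_j)\,F,
\end{equation}
where
\begin{equation}\label{Ak}
 A_0=1,\qquad A_k=(u-T_k)A_{k-1}-\sum_{i<k}\hE_{ik}A_{i-1}.
\end{equation}
We say that $F$ has \emph{moderate growth} if each derivative
$D^\alpha F$ is bounded on $H_+$ by $C\prod_k(t_k+t_k^{-1})^{C}$, with
$C$ depending on $\alpha$.

\paragraph{The integral.}
Let
\[
 d\sigma_k(\ga)=\frac{1}{k!\,(2\pi\imath)^k}
 \prod_{i\ne j}\frac{1}{\Gamma(\ga_i-\ga_j)}\;d\ga_1\cdots d\ga_k,
 \qquad\qquad Q=\sum_{k\in J_1\cup J_2}q_k .
\]
If $J_3\neq\emptyset$, assume for the moment that no $\la_j$ lies in
$\rho_{N-1}+\Z_{\ge0}$. Let $\Lambda$ be the union of the sets
$\la_j-\Z_{\ge0}$ and a half-strip $\{\re\ga\le-M,\ |\im\ga|\le M\}$ with
$M$ large. For small $\varepsilon>0$, let $\Lambda_k$ be the
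$(N-k)\varepsilon$-neighbourhood of $\Lambda$, and let $\mathcal C_k$ be
its positively oriented boundary. Thus the $\mathcal C_k$ are nested
loops coming from $-\infty$, together with finitely many small circles.

For $\ga_k=(\ga_{k1},\ldots,\ga_{kk})\in\mathcal C_k^k$ and $\ga_N=\la$,
put $s_k=\sum_i\ga_{ki}$ and $s_0=0$. Define
\begin{equation}\label{MB}
 \Psi_\la(t)=e^{Q}g_N(\la)\int\prod_{k=1}^N t_k^{\,s_k-s_{k-1}-\rho_k}\,
 \prod_{k=1}^{N-1}\Bigl[g_k(\ga_k)\prod_{i=1}^k\prod_{j=1}^{k+1}
 \Gamma(\ga_{ki}-\ga_{k+1,j})\,d\sigma_k(\ga_k)\Bigr].
\end{equation}
Finally, let
\[
 \mathcal U=\{\la\in\C^N:\ \re(\mu_k-\mu_{k+1})>4N\ \ (k<N),\quad
 \re\mu_d>0>\re\mu_{d+1}\}.
\]

\begin{te}
\begin{enumerate}
\item The integral \eqref{MB} converges absolutely, and $\Psi_\la$
extends to an entire function of $(\la,\log t)$. It is symmetric in $\la$
and solves \eqref{toda}.
\item For $\la\in\mathcal U$ and $h\in H_+$ we have
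$\Psi_\la(t(h))=\langle\psi_L|h|\psi_R\rangle$, where $\psi_L,\psi_R$ are
the Whittaker vectors \eqref{psiL}, \eqref{psiR}. Thus \eqref{MB}
continues the $\Fl_\bn$-Whittaker function to all $\la\in\C^N$.
\item For every $\la\in\C^N$ the function $\Psi_\la$ has moderate growth
and extends smoothly to $\overline H_+$. Its boundary values are entire
in $\la$.
\end{enumerate}
\end{te}

For $\bn=(1,\ldots,1)$ we have $Q=0$ and $g_k=1$, and the integrand is
that of \cite{KL}.

To describe the asymptotics, put
$c(\la)=G(\la)^{-1}\prod_{i<j}\Gamma(\la_i-\la_j)$, where
\[
 G(\la)=\prod_{k=1}^Ng_k(\la_1,\ldots,\la_k)^{-1}
 =\prod_{i<j\le d_1}\!\Gamma(\la_i-\rho_j)
 \prod_{k\in J_2}\Gamma(1+\mu_1+\ldots+\mu_k)
 \prod_{d<i<j}\!\Gamma(\rho_i-\la_j).
\]
Call $\la$ \emph{generic} if $\la_i-\la_j\notin\Z$ for $i\ne j$, and
$\langle X_k,\nu-\rho\rangle\notin\Z$ for all $k\in J$ and
$\nu\in\mathfrak S_N\la$.

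\begin{te}
Let $\la$ be generic. The system \eqref{toda} has a basis of solutions
$\Phi_\nu=t^{\nu-\rho}\phi_\nu(q)$, $\nu\in\mathfrak S_N\la$, with
$\phi_\nu$ entire and $\phi_\nu(0)=1$, and
\begin{equation}\label{HC}
 \Psi_\la=\sum_{\nu\in\mathfrak S_N\la}c(\nu)\,\Phi_\nu .
\end{equation}
Every solution of moderate growth is a constant multiple of $\Psi_\la$.
\end{te}

So for generic $\la$, any realization of Definition 1.2 that has moderate
growth gives a multiple of \eqref{MB}. Note also that a loop around the
hyperplane $h_{k^-,k^+}=0$, $k\in J$, multiplies $\Phi_\nu$ by
$e^{-2\pi\imath\langle X_k,\nu-\rho\rangle}\ne1$. Hence, if
$J\neq\emptyset$, no nonzero solution is holomorphic near the
specialization locus. In particular $\Psi_\la$ is not the sum of its
Taylor series there.

\begin{te}
Let $\bn=(m,N-m)$ and $\Psi^{(m,N)}_\la=e^{-x_1m(N-m)/2}\Psi_\la(t)$,
with $t$ given by \eqref{tx}. For all $\la\in\C^N$,
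\begin{equation}\label{spec}
 \Psi^{(m,N)}_\la(x,0,\ldots,0)=\int_{\mathcal C^m}
 e^{-x\sum_i\ga_i}\prod_{i=1}^m\prod_{j=1}^N\Gamma(\ga_i-\la_j)\,
 d\sigma_m(\ga),
\end{equation}
where $\mathcal C$ is the positively oriented boundary of a left
half-strip containing all $\la_j$. If $2m\le N+1$, then $\mathcal C$ can
be replaced by a vertical line to the right of the $\la_j$.
\end{te}

Up to the constant $m!(2\pi\imath)^m$, this is the formula of
\cite[Theorem 1.1]{O1}. The loop is needed in general. For $2m>N+2$ the
integrand grows exponentially on the vertical lines used in \cite{O1}.

\section{Construction of $\Fl_\bn$-Whittaker vectors}

For $g\in GL_N(\R)$ and $I\subset[N]$, let $\Delta_I(g)$ be the minor on
the last $|I|$ rows and the columns $I$. Put
\[
 \Delta_k=\Delta_{[k]},\qquad
 [k]'=([k]\setminus\{k^-\})\cup\{k^+\},\qquad
 w_k=\Delta_{[k]'}/\Delta_k .
\]
We realize the principal series by its local sections. These are smooth
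functions on left $B_+$-stable open sets which satisfy
$f(bg)=\prod_ib_{ii}^{\mu_{N+1-i}}f(g)$, and the action is by right
translations. The section $\prod_{k\le N}\Delta_k^{\mu_k-\mu_{k+1}}$,
where $\mu_{N+1}=0$, is a highest weight vector of weight $\mu$. So the
infinitesimal character is $\la$.

We recall some facts on total positivity \cite{L,BZ}; see
\cite[\S2.2]{KK} for the formulas. Let $L_i(\tau)=1+\tau E_{i+1,i}$. For
any reduced word $(i_1,\ldots,i_p)$ of the longest permutation, the
products $v=L_{i_1}(\cdot)\cdots L_{i_p}(\cdot)$ with positive arguments
parametrize the set $N_-^{>0}$ of totally positive lower unipotent
matrices. Denote the $l$-th argument by $\tau_{ij}$, where $(i,j)$ is the
root obtained from the simple root $i_l$ by applying the reflections
$i_{l+1},\ldots,i_p$ in turn. Then
\begin{equation}\label{lus}
 \Delta_k(v)=\prod_{i\le k<j}\tau_{ij},\qquad
 \chi(v):=\sum_kv_{k+1,k}=\sum_{i<j}\tau_{ij},\qquad
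 dv=\prod_{i<j}\tau_{ij}^{\,j-i-1}d\tau_{ij},
\end{equation}
where $dv$ is Haar measure.

Put $\beta_k=\langle X_k,\mu\rangle$ for $k\in J$, and note that
$\re\beta_k>0$ on $\mathcal U$. Define
\begin{align}
 \langle\psi_L|f\rangle&=\int_{N_-^{>0}}e^{-\chi(v)}f(v)\,dv,
 \label{psiL}\\
 \psi_R&=\frac1{G(\la)}\prod_{k=1}^N\Delta_k^{\mu_k-\mu_{k+1}}
 \prod_{k\in J}w_k^{-\beta_k}\prod_{k\in J_0}e^{-w_k}.\label{psiR}
\end{align}
The section $\psi_R$ is defined where all $\Delta_k$ and all $w_k$,
$k\in J$, are positive.

\begin{prop}
Let $\la\in\mathcal U$ and $W(h)=\langle\psi_L|h|\psi_R\rangle$.
\begin{enumerate}
\item The vector $\psi_R$ satisfies \eqref{vectors}. The functional
$\psi_L$ satisfies \eqref{vectors} on the vectors $Yh\psi_R$, where
$h\in H_+$ and $Y\in U(\gl_N)$ has degree less than $N$. Consequently $W$
solves \eqref{toda}.
\item Every derivative of $W$ in exponential coordinates on $H$ is
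bounded on each subset of $H_+$ that is relatively compact in $H$.
\item Every $D^\alpha(t^{-\mu}W)$ is bounded on $H_+$, and
$t^{-\mu}W\to c(\la)$ as $q\to0$.
\end{enumerate}
The function $W$ is holomorphic in $\la$, and the bounds are locally
uniform in $\la$.
\end{prop}

The proof gives the equations for $\psi_L$ in any degree once the gaps
$\re(\mu_k-\mu_{k+1})$ are large enough.

\subsection{Proof of Proposition 2.1}

\begin{lem}
Let $v\in N_-^{>0}$, and let $I'$ be obtained from $I$ by replacing
$i\in I$ with $i+1\notin I$. Then
$0<\Delta_I(v)\le\chi(v)\Delta_{I'}(v)$. Hence
$\Delta_I\le(1+\chi)^{N^2}\Delta_{I''}$ whenever $I\le I''$
componentwise.
\end{lem}

\begin{proof}
Write $v_{R,I}$ for the minor with rows $R$ and columns $I$. It is
nonnegative, and it is positive if $R\ge I$. If $R'$ is obtained from $R$
by raising one element by one, the Desnanot-Jacobi identity gives
\[
 v_{R,I}v_{R',I'}-v_{R,I'}v_{R',I}
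 =v_{R\cap R',I\cap I'}\,v_{R\cup R',I\cup I'}\ge0 .
\]
So $v_{R,I}/v_{R,I'}$ does not increase as $R$ moves from $I'$ to the
last rows. At $R=I'$ it equals $v_{i+1,i}\le\chi(v)$.
\end{proof}

\emph{The right vector.} For $i<j$, the operator $E_{ij}$ replaces column
$j$ of a minor by column $i$, so it kills every $\Delta_k$. It kills
$\Delta_{[k]'}$ unless $i=k^-<j\le k$, or $k<i<j=k^+$, or
$(i,j)=(k^-,k^+)$. All these $E_{ij}$ lie in $\fh$, except for the corner
when $k=d_a$. The corner sends $w_k$ to $(-1)^{n_a-1}$, and therefore
multiplies $\psi_R$ by $(-1)^{n_a}$. Finally $X_jw_k=\delta_{jk}w_k$, so
$X_j\psi_R=(\langle X_j,\mu\rangle-\beta_j)\psi_R=0$.

\emph{Estimates.} For block diagonal $b\in B_+$, the Cauchy-Binet formula
gives
\begin{equation}\label{wk}
 \Delta_k(v)\,w_k(vb)=\begin{cases}
 \sum_{k^-\le i\le k<j\le k^+}z_iy_j\,
   \Delta_{([k]\setminus i)\cup j}(v),&k\in J_0,\\[2pt]
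 b_{k+1,k+1}\sum_{i\le k+1}z_i\,\Delta_{[k+1]\setminus i}(v),
   &k\in J_1,\\[2pt]
 b_{kk}^{-1}\sum_{k\le j\le k^+}y_j\,\Delta_{[k-1]\cup j}(v),
   &k\in J_2\cup J_3 .\end{cases}
\end{equation}
Let $b=h$ range over a compact subset of $\overline H_+$. All
coefficients in \eqref{wk} are nonnegative, and that of $\Delta_{[k]'}$
is bounded away from zero. All column sets that occur are $\le[k]'$. By
Lemma 2.1,
\begin{equation}\label{west}
 w_k(vh)\ge C^{-1}(1+\chi)^{-N^2},\qquad
 |\partial_h^\alpha w_k(vh)|\le C_\alpha(1+\chi)^{N^2}w_k(vh).
\end{equation}
Hence each $h$-derivative of $\psi_R(vh)$ is bounded by a polynomial in
$\chi(v)$. This proves convergence, holomorphy in $\la$, and part 2.

\emph{The left vector.} If $\deg Y\le N$, then $(Yh\psi_R)(v)$ equals
$\psi_R(vh)$ times a polynomial in $v$, divided by
$\prod_k\bigl(\Delta_k(v)\Delta_{[k]'}(vh)\bigr)^{2N}$. By \eqref{west}
it is bounded by a polynomial in $\chi$ times
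$\prod_{k<N}\Delta_k(v)^{\re(\mu_k-\mu_{k+1})-4N}$. By \eqref{lus} this
tends to zero at the boundary of $N_-^{>0}$ in $N_-$. So integration by
parts in \eqref{psiL} has no boundary terms, and part 1 follows.

\emph{Asymptotics.} Let $h_0\in H_+$ be the unipotent element with all
$z_i=y_i=1$. The value of $W$ at the point $t$ can be computed at
$b=\mathrm{diag}(t)h_0$, where $z_i=t_i^{-1}$ and $y_i=t_i$. Then
\eqref{wk} gives
\[
 W=\frac{t^\mu}{G(\la)}\int_{N_-^{>0}}e^{-\chi}
 \prod_{k<N}\Delta_k^{\mu_k-\mu_{k+1}}
 \prod_{k\in J}(1+V_k)^{-\beta_k}\prod_{k\in J_0}e^{-V_k}\,dv,
\]
where
\[
 V_k=\sum_{k^-\le i\le k<j\le k^+}\frac{t_j}{t_i}\,
 \frac{\Delta_{([k]\setminus i)\cup j}(v)}{\Delta_k(v)} .
\]
We have $V_k\ge0$ and $|D^\alpha V_k|\le V_k$, and $V_k\to0$ as $q\to0$.
Part 3 follows from dominated convergence and \eqref{lus}. \qed

\section{Mellin-Barnes integral and its asymptotics}

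We first show that \eqref{MB} solves the Toda system, and expand it in
series. Then we prove multiplicity one, which identifies the integral
with $W$.

\subsection{A gauge transformation}

Define operators by $\tA_0=1$, $\tB_0=0$ and
\begin{equation}\label{rec}
 \tA_k=(u-T_k)\tA_{k-1}+t_k\tB_{k-1},\qquad
 t_k\tB_k=\begin{cases}
 \tA_{k-1},&k\in J_0,\\
 (u-\rho_k)\tA_{k-1}-\tA_k,&k\in J_1,\\
 (D_1+\ldots+D_k)\tA_{k-1},&k\in J_2,\\
 \tA_k-(u-\rho_k)\tA_{k-1},&k\in J_3 .\end{cases}
\end{equation}
The operators $\tA_k$ and $\tB_k$ involve only $t_1,\ldots,t_k$, and
$\tB_k$ has degree less than $k$ in $u$.

\begin{lem}
For $d\le k\le N$ we have $e^{-Q}A_ke^{Q}=\tA_k$.
\end{lem}

\begin{proof}
For $k$ in block $a<r$, put
$B_k=\sum_{i=f_a}^k(-1)^{k-i}t_i^{-1}A_{i-1}$. Let $Q_k$ be the sum of
the terms $q_j$ of $Q$ with $j<k$. We prove by induction on $k\le d$ that
\begin{equation}\label{ind}
 e^{-Q_k}A_ke^{Q_k}=\tA_k,\qquad e^{-Q_k}B_ke^{Q_k}=t_k^{-1}\tA_{k-1}.
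\end{equation}
The case $k=1$ is clear. If $k\in J_0$, then
$A_{k+1}=(u-T_{k+1})A_k+t_{k+1}B_k$, $B_{k+1}=t_{k+1}^{-1}A_k$ and
$Q_{k+1}=Q_k$, so the inductive step is immediate.

Let $k\in J_1\cup J_2$. Write $q=q_k$ and $X=\langle X_k,D\rangle$, and
put $\eta=0$ for $k\in J_1$ and $\eta=1$ for $k\in J_2$. By \eqref{Eij}
and \eqref{Ak},
\[
 A_{k+1}=(u-T_{k+1})A_k+t_{k+1}XB_k+\eta\,t_{k+1}B_{k-1},\qquad
 B_{k+1}=t_{k+1}^{-1}A_k-B_k .
\]
The operator $X$ commutes with $Q_k$, and $k-1\in J_0$ if $\eta=1$. So
conjugation by $e^{Q_k}$ turns these two operators into
\[
 (u-T_{k+1})\tA_k+qX\tA_{k-1}+\eta\,t_{k+1}\tB_{k-1},\qquad
 t_{k+1}^{-1}(\tA_k-q\tA_{k-1}).
\]
A further conjugation by $e^q$ adds $q$ to $T_{k+1}$ and to $X$, sends
$\tA_k$ to $\tA_k+q\tA_{k-1}$, and fixes $\tA_{k-1}$ and $\tB_{k-1}$. The
second operator becomes $t_{k+1}^{-1}\tA_k$. Since
$T_{k+1}q=q(D_{k+1}+\rho_k)$, the first becomes
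\[
 (u-T_{k+1})\tA_k+q\bigl[(u-\rho_k+X-D_{k+1})\tA_{k-1}-\tA_k
 +\eta\,t_k\tB_{k-1}\bigr].
\]
By \eqref{rec} the bracket equals $t_k\tB_k$ in both cases. This proves
\eqref{ind}.

For $k\ge d$ we have
\[
 A_{k+1}=(u-T_{k+1})A_k
 +t_{k+1}\Bigl(B_d-\sum_{d<i\le k}t_i^{-1}D_iA_{i-1}\Bigr).
\]
Here $Q=Q_d$ does not involve $t_i$ for $i>d$, and
$\tB_i=\tB_{i-1}-t_i^{-1}D_i\tA_{i-1}$ for $i\in J_3$. The lemma follows.
\end{proof}

\subsection{Convergence and the Toda equations}

Put $R=2+\sum_{k<N}\sum_i|\ga_{ki}|$. Suppose that $\im w$ is bounded and
$|w|=O(R)$. Stirling's formula, the reflection formula and the inequality
$(R/|w|)^{|w|}\le e^{R/e}$ give
\[
 |\Gamma(w)|^{-1}\le C^RR^{-\re w},\qquad |\Gamma(w)|\le C^RR^{\re w},
\]
the second bound holding at a fixed distance from the poles. On our
contours all arguments keep such a distance, because
$\Lambda-1\subset\Lambda$. The density of $d\sigma_k$ is a constant times
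\begin{equation}\label{dens}
 \prod_{i<j}(\ga_i-\ga_j)\sin\pi(\ga_i-\ga_j),
\end{equation}
so it grows polynomially. In the resulting power of $R$, the coefficient
of $\re\ga_{ki}$ is $(k+1)-(k-1)=2$ for $k\in J_0$, and it is $1$ for
$k\in J$. Since $\re\ga_{ki}\le C-|\ga_{ki}|$, the integrand is bounded
by $(C/R)^R$, locally uniformly in $(\la,\log t)$. This proves
convergence. The same estimate justifies the differentiations and contour
shifts below.

Let $F^{(0)}=1$, and for $\nu\in\Lambda_{k-1}^k$ define
\[
 F^{(k)}_\nu=g_k(\nu)\int_{\mathcal C_{k-1}^{k-1}}
 t_k^{\sum\nu_j-\sum\ga_i-\rho_k}\prod_{i,j}\Gamma(\ga_i-\nu_j)\,
 F^{(k-1)}_\ga\,d\sigma_{k-1}(\ga).
\]
Then $\Psi_\la=e^QF^{(N)}_\la$. Let $e_j$ be the coordinate vectors. We
claim that
\begin{equation}\label{claim}
 \tA_k(u)F^{(k)}_\nu=\prod_j(u-\nu_j)F^{(k)}_\nu,\qquad
 \tB_k(\nu_j)F^{(k)}_\nu=(-1)^{k-1}F^{(k)}_{\nu-e_j}\quad(k<N).
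\end{equation}
Assume this for $k-1$. Lagrange interpolation gives
\[
 \tB_{k-1}(u)F^{(k-1)}_\ga
 =(-1)^k\sum_i\ell_i(u)F^{(k-1)}_{\ga-e_i},\qquad
 \ell_i(u)=\prod_{l\ne i}\frac{u-\ga_l}{\ga_i-\ga_l}.
\]
By \eqref{dens}, the product of $\ell_i$ and the density of
$d\sigma_{k-1}$ is entire, and the shift $\ga_i\mapsto\ga_i+1$ multiplies
it by $(-1)^k$. We make this shift in the $i$-th term. No singularity
lies between $\mathcal C_{k-1}$ and $\mathcal C_{k-1}+1$: the poles of
the kernel are in $\Lambda_{k-1}$, and $F^{(k-1)}_{\ga-e_i}$ is
holomorphic for $\ga_i\in\Lambda_{k-2}+1$. Thus $\tA_k(u)$ inserts in the
integral the factor
\[
 \Bigl(u-\sum_j\nu_j+\sum_i\ga_i\Bigr)\prod_i(u-\ga_i)
 +\sum_i\ell_i(u)\prod_j(\ga_i-\nu_j)=\prod_j(u-\nu_j).
\]
The two sides are equal because they have the same two leading
coefficients and the same values at $u=\ga_i$. This proves the first
identity in \eqref{claim}.

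Next, $\Gamma(w+1)=w\Gamma(w)$ gives
\begin{equation}\label{lower}
 t_k^{-1}\tA_{k-1}(\nu_j)F^{(k)}_\nu
 =(-1)^{k-1}\frac{g_k(\nu)}{g_k(\nu-e_j)}F^{(k)}_{\nu-e_j}.
\end{equation}
By \eqref{rec}, the first identity and homogeneity in $t$, the function
$\tB_k(\nu_j)F^{(k)}_\nu$ is the left side of \eqref{lower} multiplied by
\[
 1,\qquad \nu_j-\rho_k,\qquad \sum_{i\le k}(\nu_i-\rho_i),\qquad
 \rho_k-\nu_j
\]
for $k$ in $J_0,J_1,J_2,J_3$ respectively. In each case this factor is
$g_k(\nu-e_j)/g_k(\nu)$, which proves \eqref{claim}. By Lemma 3.1,
$\Psi_\la$ solves \eqref{toda}. It is visibly symmetric in $\la$.

\subsection{Residues and continuation in $\la$}

Suppose that $\la_i-\la_j\notin\Z$ for $i\neq j$. Shrink
$\mathcal C_{N-1},\ldots,\mathcal C_1$, in this order, to unions of small
nested circles around the points of $\la_j-\Z_{\ge0}$. Then take
residues, starting from row $N-1$. By \eqref{dens}, a residue vanishes if
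two entries of a row differ by an integer. Up to reordering of each row,
which cancels the factors $1/k!$, the remaining poles are
\[
 \ga_{ki}=\nu_i-m_{ki},\qquad \nu\in\mathfrak S_N\la,\qquad
 m_{ki}\in\Z,\quad m_{ki}\ge m_{k+1,i},\quad m_{Ni}=0 .
\]
Such a pole contributes a multiple of
$t^{\nu-\rho}\prod_kq_k^{\sum_im_{ki}}$. The series converges absolutely
for all $q$, by the estimate of Section 3.2 on the circles. If all
$m_{ki}=0$, row $k$ contributes
$g_k(\nu_1,\ldots,\nu_k)\prod_{i\le k}\Gamma(\nu_i-\nu_{k+1})$. Therefore
\begin{equation}\label{series}
 \Psi_\la=\sum_\nu t^{\nu-\rho}\bigl(c(\nu)+O(q)\bigr),
\end{equation}
and each bracket is an entire function of $q$.

The product $\prod_{k\le N}g_k(\ga_k)$ at each pole is entire in $\la$,
because $\Gamma(\rho_k-\nu_i+m_{ki})/\Gamma(\rho_k-\nu_i)$ is a
polynomial. So each term of the series is holomorphic on the set where
$\la_i-\la_j\notin\Z$. By the maximum principle, the convergence remains
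locally uniform across the hyperplanes $\la_j\in\rho_{N-1}+\Z_{\ge0}$.
Off these hyperplanes the integral itself is holomorphic. Thus $\Psi_\la$
is holomorphic outside an analytic set of codimension two, and hence is
entire. This proves part 1 of Theorem 1.1.

\subsection{Proof of Theorem 1.2}

By \eqref{Eij} and \eqref{Ak}, the coefficient of $(-1)^ju^{N-j}$ in
$A_N$ is the $j$-th elementary symmetric polynomial in $T$, plus an
operator of order less than $j$ with coefficients polynomial in $q$.
Choose a homogeneous basis $p_1=1,\ldots,p_{N!}$ of $\C[T]$ over the
symmetric polynomials. Solutions are homogeneous in $t$, so we may put
$t_N=1$. Induction on the order of a derivative shows that for any
solution $F$ the vector $\mathbf F=(p_l(T)F)_l$ satisfies
\begin{equation}\label{pfaff}
 q_j\partial_{q_j}\mathbf F=M_j(q)\mathbf F,
\end{equation}
with polynomial matrices $M_j$ independent of $F$. In particular there
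are at most $N!$ independent solutions.

For generic $\la$, the exponents $\nu$ are distinct modulo $\Z^N$, so
each summand of \eqref{series} is a solution. Moreover $c(\nu)\ne0$. This
gives the basis $\Phi_\nu$ and the expansion \eqref{HC}.

Let $F=\sum a_\nu\Phi_\nu$ have moderate growth. Fix $k$ and $\nu$. Let
$\nu'$ be $\nu$ with $\nu_k$ and $\nu_{k+1}$ exchanged, and put
$\delta=\nu_k-\nu_{k+1}$. Let $\xi_1(q_k)$ and $\xi_2(q_k)$ be the
restrictions of $\phi_\nu$ and $q_k^\delta\phi_{\nu'}$ to the $q_k$-axis.

\begin{lem}
The function $a_\nu\xi_1+a_{\nu'}\xi_2$ grows at most polynomially as
$q_k\to+\infty$.
\end{lem}

\begin{proof}
For $j\ne k$, let $M_j^0(q_k)$ be the restriction of $M_j$ to the
$q_k$-axis. For $\kappa\in\mathfrak S_N\la$, the vectors
$t^{\rho-\kappa}(p_l(T)\Phi_\kappa)_l$ are entire in $q$. At $q=0$ they
equal $(p_l(\kappa))_l$, so they are independent near $0$. By
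\eqref{pfaff}, on the axis they are eigenvectors of $M^0_j$ with constant
eigenvalues. Hence $M_j^0(q_k)$ is annihilated by a fixed polynomial, for
small $q_k$ and therefore for all $q_k$.

It follows that $\exp(\imath\theta M^0_j)=O(q_k^{C})$ for bounded
$\theta$ and some $C$. Enlarging $C$, we also have
$M_j-M_j^0=O(q_k^{-C})$ on the torus $|q_i|=q_k^{-2C}$, $i\ne k$. At the
positive point of this torus, $\mathbf F$ is polynomially bounded in
$q_k$ by hypothesis. Duhamel's formula and Gronwall's inequality show
that it stays polynomially bounded when continued around the torus a
bounded number of times.

The monodromy around this torus acts on $\Phi_\kappa$ by a character.
Since the $\la_i$ are distinct modulo $\Z$, this character determines
$\kappa$ up to the exchange of $\kappa_k$ and $\kappa_{k+1}$. So
$a_\nu\Phi_\nu+a_{\nu'}\Phi_{\nu'}$ is a fixed finite combination of
continuations of $F$, and is polynomially bounded on the torus.
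Multiplying it by $t^{\rho-\nu}$ and averaging over the torus gives
$a_\nu\xi_1+a_{\nu'}\xi_2$.
\end{proof}

By \eqref{Eij}, $\hE_{k,k+1}=-q_k$ for $k\in J_0$, and
$\hE_{k,k+1}=-q_k\langle X_k,D\rangle$ for $k\in J$. Write $q=q_k$,
$P=q\partial_q$ and $\beta=\langle X_k,\nu-\rho\rangle$. The coefficient
of $u^{N-2}$ in \eqref{toda} shows that $\xi_1$ and $\xi_2$ are the
normalized Frobenius solutions of
\[
 P(P-\delta)\xi=q\,\xi\quad(k\in J_0),\qquad\qquad
 P(P-\delta)\xi=q(P+\beta)\xi\quad(k\in J).
\]
These are Bessel's and Kummer's equations. Each has an exponentially
growing solution. The polynomially bounded solutions are the multiples of
\[
 2q^{\delta/2}K_\delta(2\sqrt q)=\Gamma(\delta)\xi_1+\Gamma(-\delta)\xi_2,
 \qquad
 U(\beta,1-\delta,q)=\frac{\Gamma(\delta)}{\Gamma(\beta+\delta)}\xi_1
 +\frac{\Gamma(-\delta)}{\Gamma(\beta)}\xi_2,
\]
respectively. For $k\in J$, the table in Section 1 gives
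\[
 \frac{g_k(\nu_1,\ldots,\nu_k)}{g_k(\nu'_1,\ldots,\nu'_k)}
 =\frac{\Gamma(\beta)}{\Gamma(\beta+\delta)},
\]
and the other $g_j$ take the same value at $\nu$ and $\nu'$. So in every
case Lemma 3.2 yields $a_\nu/c(\nu)=a_{\nu'}/c(\nu')$. Adjacent
transpositions generate $\mathfrak S_N$, so $F$ is a multiple of
$\Psi_\la$. \qed

\subsection{End of the proof of Theorem 1.1}

Let $\la\in\mathcal U$ be generic. By Proposition 2.1 and Theorem 1.2,
$W$ is a multiple of $\Psi_\la$. Since $\re\la_1>\ldots>\re\la_N$, the
expansion \eqref{HC} gives $t^{-\mu}\Psi_\la\to c(\la)$ as $q\to0$. The
function $t^{-\mu}W$ has the same limit, so $W=\Psi_\la$. By continuity
this holds on all of $\mathcal U$, which proves part 2.

Call $\la$ \emph{good} if, uniformly on a neighbourhood of $\la$, the
function $\Psi_\la$ has moderate growth and satisfies the bounds in part
2 of Proposition 2.1. Points of $\mathcal U$ are good, and permutations
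of good points are good. By Lemma 3.1 and \eqref{lower},
\[
 t_N^{-1}A_{N-1}(\la_j)\Psi_\la
 =(-1)^{N-1}\prod_{k\in J_3}(\rho_k-\la_j)\;\Psi_{\la-e_j}.
\]
The operator on the left preserves both kinds of bounds. Indeed the
$\hE_{ij}$ have the form \eqref{Eij}, and they have smooth coefficients
on all of $H=B_+/S$. The polynomial factor on the right can be removed by
the maximum principle in $\la_j$. Hence $\la-e_j$ is good whenever $\la$
is. Consequently there is a constant $C$ such that $\la$ is good as soon
as $\re\la_j<-C$ for all but at most one $j$.

Now let $\la$ be arbitrary. Choose $N$ disjoint arcs of the unit circle,
and polynomials $\pi_j$ with $\pi_j(0)=0$ and $\re\pi_j\le-1$ on the
circle outside the $j$-th arc. For large $M$, the disc
$\zeta\mapsto\la+M(\pi_1(\zeta),\ldots,\pi_N(\zeta))$, $|\zeta|\le 1$,
has a boundary consisting of good points. Apply the maximum principle to
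each derivative of $\Psi$ at each point of $H_+$, on this disc and on its
small translates. It shows that $\la$ is good.

Since $H_+$ is convex in exponential coordinates, the bounds on the
derivatives imply that $\Psi_\la$ extends smoothly to $\overline H_+$.
The boundary values are locally uniform limits of entire functions of
$\la$, so they are entire. \qed

\section{Specialization to $\Psi^{(m,N)}(x,0,\ldots,0)$}

In this section we prove Theorem 1.3. Put $\ell=N-m$, and denote the
right side of \eqref{spec} by $I_m(\la)$. It converges as in Section 3.2
and is entire in $\la$. So it suffices to treat real $\la\in\mathcal U$.

\emph{The contour.} The density \eqref{dens} is at most a polynomial
times $\exp\bigl(\pi(m-1)\sum_i|\im\ga_i|\bigr)$. In vertical strips,
$\prod_j\Gamma(\ga-\la_j)$ has size $e^{-\pi N|\im\ga|/2}$ up to powers
of $|\im\ga|$. Away from its poles it decays factorially under
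$\ga\mapsto\ga-1$. So for $2m\le N+1$ the loops can be opened into
vertical lines. For $2m>N+2$, the same formulas show exponential growth
when one $|\im\ga_i|$ tends to infinity.

\emph{Reduction to a rectangle.} Choose the reduced word so that
$v=v'v_1v_2$. Here $v_1$ and $v_2$ lie in the diagonal blocks $GL_m$ and
$GL_\ell$,
\[
 v_1=(L_1)(L_2L_1)\cdots(L_{m-1}\cdots L_1),\qquad
 v'=\prod_{p=1}^m(L_{p+\ell-1}\cdots L_{p+1}L_p),
\]
with $p=1$ on the left. For $v_2$ we take the word of the same shape as
$v_1$, with the Dynkin diagram reversed. We call the factor $L_{p+c-1}$
in the $p$-th bracket of $v'$ the cell $(p,c)$. Its argument is
$\tau_{m+1-p,N+1-c}$.

The matrix $v'$ lies in the Bruhat cell of the permutation
$i\mapsto i+\ell\bmod N$. So for $|I|=k$, we have $\Delta_I(v')=0$ unless
$I$ is componentwise at least the preimage of $\{N-k+1,\ldots,N\}$. Among
the sets $I\subset[m]$, or among the sets $I\supset[m]$, only the largest
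one has this property. By Cauchy-Binet, $w_k(v)$ is therefore the
corresponding ratio of minors of $v_1$ if $k<m$, and of $v_2$ if $k>m$.

Deleting the first row and column of $v_1$ removes the factors $L_1$. It
leaves a word of the same shape for $GL_{m-1}$, with $\tau_{i,j+1}$ in
place of $\tau_{ij}$. Thus \eqref{lus} gives the first of the formulas
\[
 w_k^{-1}=\prod_{i\le k}\tau_{i,k+1}\quad(k<m),\qquad\qquad
 w_k^{-1}=\prod_{j>k}\tau_{kj}\quad(k>m).
\]
The second follows from the first by the diagram automorphism of
$GL_\ell$, which exchanges $\Delta_I$ with the minor on the complement of
$\ell+1-I$.

The minors $\Delta_m$ and $\Delta_{[m]'}$ are unchanged by the right
factor $v_1v_2$. To compute $\Delta_{[m]'}(v')$, apply the factors of
$v'$ to $e_2\wedge\ldots\wedge e_m\wedge e_N$. Each $L_i(\tau)$ either
does nothing or raises an index $i$ to $i+1$ with weight $\tau$. To reach
$e_{\ell+1}\wedge\ldots\wedge e_N$, the index $p$, $2\le p\le m$, must
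use the cells $(p,1),\ldots,(p,c_p)$ and then
$(p-1,c_p+2),\ldots,(p-1,\ell)$, where
$0\le c_2\le\ldots\le c_m\le\ell-1$. The unused cells form a monotone
lattice path between two opposite corners. Hence
\[
 w_m(v)=Z:=\sum_{\Pi}\ \prod_{(i,j)\in\Pi}\tau_{ij}^{-1},
\]
where $\Pi$ runs over the monotone lattice paths from $(1,m+1)$ to
$(m,N)$.

Now evaluate the matrix element at
$h=\mathrm{diag}(e^{-x},\ldots,e^{-x},1,\ldots,1)$. The integrals over
the parameters of $v_1$ and $v_2$ are Gamma-functions, and their product
is $G(\la)$. We obtain
\begin{equation}\label{poly}
 \Psi^{(m,N)}_\la(x,0,\ldots,0)=e^{-x(\la_1+\ldots+\la_m)}
 \int_{\R_{>0}^{m\ell}}e^{-e^xZ}
 \prod_{i\le m<j}\tau_{ij}^{\la_i-\la_j-1}e^{-\tau_{ij}}\,d\tau_{ij}.
\end{equation}

\emph{The case $m\le\ell$.} We use the Laplace transform formula for the
log-gamma polymer \cite[Theorem 3.8(ii)]{COSZ}, as quoted in
\cite[\S1]{BCR}. In our notation it says the following. If $m\le\ell$ and
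$\la$ is real with $\la_i>\la_j$ for $i\le m<j$, then the right side of
\eqref{poly} equals the integral in \eqref{spec} taken over vertical
lines $\re\ga_i>\max_j\la_j$. This proves the theorem for $m\le\ell$.

\emph{The case $m>\ell$.} Applied to the transposed rectangle, the same
formula shows that \eqref{poly} equals $e^{-x\sum\la_j}I_\ell(-\la)$. It
remains to prove
\begin{equation}\label{dual}
 I_m(\la)=e^{-x\sum\la_j}I_\ell(-\la),
\end{equation}
and we may assume that $\la_i-\la_j\notin\Z$ for $i\neq j$. The functions
\[
 \omega_i(x)=\sum_{n\ge0}(-1)^{(m-1)n}\operatorname*{Res}_{\ga=\la_i-n}
 e^{-x\ga}\prod_j\Gamma(\ga-\la_j),\qquad 1\le i\le N,
\]
form a Frobenius basis of solutions of
$\prod_j(-\partial_x-\la_j)\,\omega=(-1)^{m-1}e^x\omega$. Their Wronskian
is a constant times $e^{-x\sum\la_j}$.

By \eqref{dens}, taking residues writes $I_m(\la)$ as a sum over the
$m$-element subsets $I\subset[N]$. The term of $I$ is a multiple of the
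Wronskian $\mathrm{Wr}(\omega_i:i\in I)$, and its leading term is
\[
 e^{-x\sum_{i\in I}\la_i}\prod_{i\in I,\,j\notin I}\Gamma(\la_i-\la_j).
\]
The equation attached in this way to $I_\ell(-\la)$ is the adjoint
equation. Up to constants, its Frobenius solutions are
$\omega_j^*=\mathrm{Wr}(\omega_i:i\ne j)/
\mathrm{Wr}(\omega_1,\ldots,\omega_N)$. Jacobi's identity for
complementary minors gives
\[
 \mathrm{Wr}(\omega^*_j:j\notin I)\,\mathrm{Wr}(\omega_1,\ldots,\omega_N)
 =\pm\mathrm{Wr}(\omega_i:i\in I).
\]
So the term of $I$ on the left of \eqref{dual} is proportional to the
term of $[N]\setminus I$ on the right. Their leading terms coincide. This
proves \eqref{dual}, and with it Theorem 1.3. \qed

\begin{thebibliography}{GKLO}\small

\bibitem[ADV]{ADV} P.~Antonenko, S.~Derkachov, P.~Valinevich,
\emph{A-type open $SL(2,\C)$ spin chain}, arXiv:2507.09568.

\bibitem[AS]{AS} A.~Astashkevich, V.~Sadov, \emph{Quantum cohomology of
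partial flag manifolds $F_{n_1\ldots n_k}$}, Commun. Math. Phys. 170
(1995) 503--528.

\bibitem[BK]{BK} A.~Berenstein, D.~Kazhdan, \emph{Geometric and unipotent
crystals II}, Contemp. Math. 433 (2007) 13--88.

\bibitem[BZ]{BZ} A.~Berenstein, A.~Zelevinsky, \emph{Total positivity in
Schubert varieties}, Comment. Math. Helv. 72 (1997) 128--166.

\bibitem[BCR]{BCR} A.~Borodin, I.~Corwin, D.~Remenik, \emph{Log-Gamma
polymer free energy fluctuations via a Fredholm determinant identity},
Commun. Math. Phys. 324 (2013) 215--232; arXiv:1206.4573.

\bibitem[C]{C} C.~H.~Chow, \emph{Gamma conjecture I for flag varieties},
arXiv:2501.13221.

\bibitem[COSZ]{COSZ} I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen,
N.~Zygouras, \emph{Tropical combinatorics and Whittaker functions}, Duke
Math. J. 163 (2014) 513--563; arXiv:1110.3489.

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma
classes and quantum cohomology of Fano manifolds: Gamma conjectures},
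Duke Math. J. 165 (2016) 2005--2077.

\bibitem[GKL]{GKL} A.~Gerasimov, S.~Kharchev, D.~Lebedev,
\emph{Representation theory and quantum inverse scattering method: the
open Toda chain and the hyperbolic Sutherland model}, Int. Math. Res.
Not. (2004) 823--854.

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin,
\emph{On a Gauss-Givental representation of quantum Toda chain wave
function}, Int. Math. Res. Not. (2006).

\bibitem[GLO]{GLO} A.~Gerasimov, D.~Lebedev, S.~Oblezin, \emph{Parabolic
Whittaker functions and topological field theories I}, arXiv:1002.2622.

\bibitem[Ha]{Ha} M.~Hashizume, \emph{Whittaker functions on semisimple
Lie groups}, Hiroshima Math. J. 12 (1982) 259--293.

\bibitem[KK]{KK} S.~Kharchev, S.~Khoroshkin, \emph{Mellin-Barnes
presentations for Whittaker wave functions}, arXiv:1907.00637.

\bibitem[KL]{KL} S.~Kharchev, D.~Lebedev, \emph{Eigenfunctions of
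$GL(N,\R)$ Toda chain: the Mellin-Barnes representation},
arXiv:hep-th/0004065.

\bibitem[K]{K} B.~Kim, \emph{Quantum cohomology of partial flag manifolds
and a residue formula for their intersection pairings}, Int. Math. Res.
Not. (1995) 1--15.

\bibitem[KSS]{KSS} V.~Kuznetsov, M.~Salerno, E.~Sklyanin, \emph{Quantum
B\"acklund transformation for the integrable DST model}, J. Phys. A 33
(2000) 171--189.

\bibitem[L]{L} G.~Lusztig, \emph{Total positivity in reductive groups},
Progr. Math. 123 (1994) 531--568.

\bibitem[O1]{O1} S.~Oblezin, \emph{On parabolic Whittaker functions},
arXiv:1011.4250.

\bibitem[O2]{O2} S.~Oblezin, \emph{On parabolic Whittaker functions II},
arXiv:1107.2998.

\bibitem[R]{R} K.~Rietsch, \emph{A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008) 2401--2442.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, \emph{Landau-Ginzburg mirror,
quantum differential equations and qKZ difference equations for a partial
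flag variety}, J. Geom. Phys. 184 (2023) 104711.

\end{thebibliography}
\end{document}
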